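\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\rank{\operatorname{rank}}
\newcommand\lrw{\operatorname{lrw}}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\theoremstyle{definition}
\newtheorem{QUE}{Question}

\begin{document}
\title[Many excluded vertex-minors for linear rank-width]{A short proof that linear rank-width has many excluded vertex-minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeong, Kwon, and Oum proved that the class of graphs of linear rank-width at most $k$ has at least $2^{\Omega(3^k)}$ excluded vertex-minors, no two of which are locally equivalent. We give a short, self-contained proof that uses only one fact about local complementation: it preserves the cut-rank function. Minimality follows from a single ordering that works for every way of removing a given vertex. Non-equivalence follows because any graph can be read off from the cut-rank function once a leaf is attached to each of its vertices. No pivots, split decompositions, or automorphism groups are needed.
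\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Linear rank-width is the path-like version of the rank-width of Oum and Seymour~\cite{OS2006}. The graphs of linear rank-width at most $k$ form a class closed under taking vertex-minors; see Section~\ref{sec:prelim} for the definitions. By a well-quasi-ordering theorem of Oum~\cite{Oum2008}, this class has a finite \emph{obstruction set} $\mathcal O_k$, meaning that the graphs outside the class are exactly those with a vertex-minor isomorphic to a member of $\mathcal O_k$. The purpose of this paper is to give a short proof of the following lower bound.

\begin{THM}[Jeong, Kwon, and Oum {\cite[Theorem 1.3]{JKO2014}}]\label{thm:bigmain}
There is a constant $c>0$ such that for every integer $k\ge2$, the class of graphs of linear rank-width at most $k$ has at least $2^{c\cdot 3^k}$ excluded vertex-minors, none of which is locally equivalent to a graph isomorphic to another. Consequently, $\abs{\mathcal O_k}\ge 2^{c\cdot 3^k}$ for every obstruction set $\mathcal O_k$.
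\end{THM}

For $k=1$, three obstructions suffice, as shown by Adler, Farley, and Proskurowski~\cite{AFP2014}. For general $k$, Kant\'e and Kwon~\cite{KK2018} constructed a set containing all distance-hereditary excluded vertex-minors, and Kant\'e, Kim, Kwon, and Oum~\cite{KKKO2023} showed that every excluded vertex-minor has at most $2^{2^{O(k^2)}}$ vertices. The only earlier proof of Theorem~\ref{thm:bigmain} that we know is that of Jeong, Kwon, and Oum.

We use their family $\Delta_k$, and a condensed form of their argument that its members have linear rank-width larger than $k$. That argument parallels the three-branch argument for the path-width of trees~\cite{EST1994,TUK1994}. The simplification lies in the other three steps, which take up most of~\cite{JKO2014}.

\begin{enumerate}
\item \emph{Minimality.} In \cite[3.3--3.11]{JKO2014}, a lemma of Bouchet reduces the removal of a vertex to three operations. Each is treated by its own induction, supported by further lemmas on twins and on joining graphs. We replace these nine statements by one induction (Lemma~\ref{lem:order}), in which no vertex-minor is ever computed.
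\item \emph{Non-equivalence.} In \cite[Section 4]{JKO2014}, this is derived from a theorem on block graphs, whose proof rests on the canonical decompositions of Cunningham~\cite{Cunningham1982} and on the work of Bouchet~\cite{Bouchet1988}. We keep only those members of $\Delta_k$ in which every non-leaf vertex has a leaf attached. For these, each adjacency is read off from one cut-rank (Lemma~\ref{lem:corona}).
\item \emph{Counting.} We count recursively, as in \cite[Section 5]{JKO2014}, but need none of the estimates on automorphism groups and orbits made there.
\end{enumerate}

Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:minimal}, \ref{sec:corona}, and~\ref{sec:size} carry out the three steps in this order, and Section~\ref{sec:final} contains some remarks. The theorem on block graphs is not needed for Theorem~\ref{thm:bigmain}; since it is of independent interest, Appendix~\ref{sec:appendix} gives a direct proof of it as well.

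\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. A \emph{leaf} is a vertex of degree $1$. We write $A(G)$ for the adjacency matrix of a graph $G$ over the binary field, and $A(G)[X,Y]$ for its submatrix with rows $X$ and columns $Y$. A matrix with no rows or no columns has rank $0$. A \emph{prefix} of a sequence $(x_1,\ldots,x_n)$ is a set $\{x_1,\ldots,x_i\}$ with $0\le i\le n$, and $\oplus$ denotes the concatenation of sequences.

\subsection*{Vertex-minors.}
The \emph{local complementation} at a vertex $v$ reverses the adjacency of every two distinct neighbors of $v$; the resulting graph is denoted by $G*v$. Two graphs are \emph{locally equivalent} if local complementations transform one into the other. A \emph{vertex-minor} of $G$ is a graph that can be reached from $G$ by local complementations and vertex deletions. It is \emph{proper} if it has fewer vertices than $G$. An \emph{excluded vertex-minor} for a class is a graph outside the class all of whose proper vertex-minors are in the class.

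\subsection*{Linear rank-width.}
The \emph{cut-rank} of a set $X\subseteq V(G)$ is
\[\rho_G(X)=\rank A(G)[X,V(G)\setminus X].\]
Note that $\rho_G(X)=\rho_G(V(G)\setminus X)$. The \emph{linear rank-width} $\lrw(G)$ is the least $k$ for which $V(G)$ has an ordering with $\rho_G(X)\le k$ for every prefix $X$.

\begin{PROP}[Bouchet~\cite{Bouchet1989}; see Oum~\cite{Oum2005}]\label{prop:invariant}
Locally equivalent graphs have the same cut-rank function.
\end{PROP}
\begin{proof}
To compare $\rho_{G*v}(X)$ with $\rho_G(X)$, we may assume that $v\in X$, by taking the complement of $X$ if necessary. The local complementation at $v$ then acts on $A(G)[X,V(G)\setminus X]$ by adding the row of $v$ to the rows of its neighbors in $X$.
\end{proof}

For $v\in V(G)$ and $X\subseteq V(G)\setminus\{v\}$, let
\[\rho^v_G(X)=\min\{\rho_G(X),\ \rho_G(X\cup\{v\})\}.\]
Thus $v$ is put on whichever side of the cut is cheaper. (Minima of this kind are used in~\cite{OS2006} to interpolate submodular functions.) The matrices defining $\rho_G(X)$ and $\rho_G(X\cup\{v\})$ arise from the one defining $\rho_{G\setminus v}(X)$ by adding a column and a row, respectively. Hence
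\begin{equation}\label{eq:sandwich}
\rho_G(X)-1\le \rho_{G\setminus v}(X)\le \rho_G^v(X).
\end{equation}
By Proposition~\ref{prop:invariant} and the second inequality, taking a vertex-minor does not increase the linear rank-width.

\section{A family of excluded vertex-minors}\label{sec:minimal}

We recall the construction of~\cite{JKO2014}. Take vertex-disjoint graphs $G_1$, $G_2$, $G_3$, choose $v_i\in V(G_i)$ for each $i$, and add the edges $v_1v_2$, $v_2v_3$, $v_3v_1$. The result is a \emph{delta composition} of $G_1$, $G_2$, $G_3$ with \emph{main triangle} $v_1v_2v_3$. Whenever $G$ is a delta composition, we use this notation and put $V_i=V(G_i)$.

Let $\Delta_0$ consist of the graphs isomorphic to $K_2$, and for $k\ge1$ let $\Delta_k$ consist of the delta compositions of three members of $\Delta_{k-1}$. All of these graphs are connected. In this section we prove the following.

\begin{THM}[{\cite[Theorem 3.1]{JKO2014}}]\label{thm:minimal}
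If $k\ge0$ and $G\in\Delta_k$, then $\lrw(G)>k$, and every proper vertex-minor of $G$ has linear rank-width at most $k$.
\end{THM}

Both assertions come from one computation.

\begin{LEM}\label{lem:plusone}
Let $G$ be a delta composition of three connected graphs, and let $W=V_1\cup V_3$. If $S\subseteq V(G)$ contains some but not all vertices of $W$, then
\[\rho_G(S)\ge\rho_{G_2}(S\cap V_2)+1.\]
Equality holds if $S\cap W$ is $V_1$ or $V_3$.
\end{LEM}
\begin{proof}
The statement is unchanged when $S$ is replaced by its complement, so assume that $v_2\notin S$. Then no vertex of $S\cap V_2$ has a neighbor in $W$, and
\[
\rho_G(S)=\rank\begin{pmatrix}
A(G)[S\cap V_2,V_2\setminus S]&0\\
A(G)[S\cap W,V_2\setminus S]&A(G)[S\cap W,W\setminus S]
\end{pmatrix}.
\]
The upper left block has rank $\rho_{G_2}(S\cap V_2)$, and the lower right block is non-zero because $W$ induces a connected graph. This gives the inequality. If $S\cap W=V_i$, then $v_i$ is the only vertex of $S\cap W$ with a non-zero row, and so equality holds.
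\end{proof}

\subsection{A lower bound for graphs in $\Delta_k$}

\begin{LEM}\label{lem:lower}
If $G\in\Delta_k$, then $\lrw(G)\ge k+1$.
\end{LEM}
\begin{proof}
This is clear for $k=0$. Let $k\ge1$ and consider any ordering of $V(G)$. Applying the induction hypothesis to its restriction to $V_i$, we find a prefix $S_i$ of the whole ordering with $\rho_{G_i}(S_i\cap V_i)\ge k$. As $k\ge1$, the set $S_i$ contains some but not all vertices of $V_i$. Renumber the three parts so that $S_1\subseteq S_2\subseteq S_3$. Then $S_2$ contains a vertex of $V_1$ and misses a vertex of $V_3$. By Lemma~\ref{lem:plusone}, $\rho_G(S_2)\ge k+1$.
\end{proof}

\subsection{An upper bound for their proper vertex-minors}

The next lemma is the key step. It is stated for $\rho_G^v$ because this function, unlike $\rho_{G\setminus v}$, is invariant under local complementation of $G$.

\begin{LEM}\label{lem:order}
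For every $G\in\Delta_k$ and $v\in V(G)$, there is an ordering of $V(G)\setminus\{v\}$ such that $\rho_G^v(X)\le k$ for every prefix $X$.
\end{LEM}
\begin{proof}
If $k=0$, then $X=\emptyset$ or $X\cup\{v\}=V(G)$, and so $\rho^v_G(X)=0$. Let $k\ge1$, and assume by symmetry that $v\in V_2$; we allow $v=v_2$. Let $L_1$, $L_2$, $L_3$ be the orderings given by the induction hypothesis for $(G_1,v_1)$, $(G_2,v)$, $(G_3,v_3)$, respectively, and let $L_3'$ be the reverse of $L_3$. Let $X$ be a prefix of
\[L_1\oplus(v_1)\oplus L_2\oplus(v_3)\oplus L_3'.\]

If $v_1\notin X$, then $X$ is a prefix of $L_1$ and has no neighbor outside $V_1$. By~\eqref{eq:sandwich},
\[\rho_G(X)=\rho_{G_1}(X)\le\rho_{G_1}^{v_1}(X)+1\le k.\]

If $v_3\in X$, then the complement of $X\cup\{v\}$ is a prefix of $L_3$, and the same argument gives $\rho_G(X\cup\{v\})\le k$.

Otherwise $X=V_1\cup Y$ for a prefix $Y$ of $L_2$. The equality in Lemma~\ref{lem:plusone} applies to both $X$ and $X\cup\{v\}$, and gives $\rho^v_G(X)=\rho^v_{G_2}(Y)+1\le k$.
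\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
The first assertion is Lemma~\ref{lem:lower}. By considering the first deletion, we see that every proper vertex-minor of $G$ is a vertex-minor of $G'\setminus v$ for some graph $G'$ locally equivalent to $G$ and some vertex $v$. Order $V(G)\setminus\{v\}$ as in Lemma~\ref{lem:order}. By \eqref{eq:sandwich} and Proposition~\ref{prop:invariant}, every prefix $X$ satisfies
\[\rho_{G'\setminus v}(X)\le\rho^v_{G'}(X)=\rho^v_G(X)\le k.\]
Hence $\lrw(G'\setminus v)\le k$.
\end{proof}

\section{Locally equivalent coronas are isomorphic}\label{sec:corona}

The \emph{corona} $H^+$ of a graph $H$ is obtained by adding, for each $v\in V(H)$, a new vertex $v'$ adjacent only to $v$. We call the sets $P_v=\{v,v'\}$ the \emph{pairs} of $H^+$. A set \emph{separates} a pair if it contains exactly one of its two vertices.

\begin{LEM}\label{lem:corona}
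Let $H$ be a graph and let $X\subseteq V(H^+)$ separate exactly $s$ pairs. Put $I=\{v:P_v\subseteq X\}$ and $O=\{v:P_v\cap X=\emptyset\}$. Then
\[\rho_{H^+}(X)=s+\rank A(H)[I,O].\]
\end{LEM}
\begin{proof}
Consider the matrix defining $\rho_{H^+}(X)$. If $X$ separates $P_v$, then the row or column of $v'$ has just one non-zero entry, which lies in the column or row of $v$. Removing $v$ and $v'$ from the matrix therefore lowers its rank by exactly $1$. Once all $s$ separated pairs are removed, what remains is $A(H)[I,O]$ together with zero rows and columns.
\end{proof}

\begin{PROP}\label{prop:corona}
Let $H$ and $J$ be graphs. If $H^+$ is locally equivalent to a graph isomorphic to $J^+$, then $H$ is isomorphic to $J$.
\end{PROP}
\begin{proof}
Let $n=\abs{V(H)}=\abs{V(J)}$. By Lemma~\ref{lem:corona}, the following hold in each of $H^+$ and $J^+$.
\begin{enumerate}[(i)]
\item A pair has cut-rank at most $1$, and every other set of two vertices has cut-rank $2$.
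\item If $X$ contains $P_u$, is disjoint from $P_v$, and separates all other pairs, then $X$ has cut-rank $n-1$ when $u$ and $v$ are adjacent, and $n-2$ otherwise.
\end{enumerate}
By Proposition~\ref{prop:invariant}, there is a bijection $V(H^+)\to V(J^+)$ preserving the cut-rank of every set. By (i) it maps pairs to pairs, and so induces a bijection $V(H)\to V(J)$. By (ii) the latter is an isomorphism.
\end{proof}

\section{The number of coronas in $\Delta_k$}\label{sec:size}

Let $\Gamma_0$ consist of the one-vertex graphs, and for $k\ge1$ let $\Gamma_k$ consist of the delta compositions of three members of $\Gamma_{k-1}$. Each graph in $\Gamma_k$ is connected and has $3^k$ vertices. We have $K_1^+=K_2$, and the corona of a delta composition is a delta composition of the three coronas. Hence
\begin{equation}\label{eq:inDelta}
H^+\in\Delta_k\quad\text{for all }H\in\Gamma_k.
\end{equation}

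\begin{PROP}\label{prop:count}
For $k\ge3$, there are at least $2^{3^{k-4}}$ pairwise non-isomorphic graphs in $\Gamma_k$.
\end{PROP}
\begin{proof}
For $k\ge0$, let $g_k$ be the number of isomorphism types of graphs in $\Gamma_k$. Let $r_k\ge g_k$ be the number of isomorphism types of rooted graphs $(H,v)$ with $H\in\Gamma_k$ and $v\in V(H)$.

Let $G$ be a delta composition of $G_1,G_2,G_3\in\Gamma_k$. Deleting the edges of the main triangle leaves three components with $3^k$ vertices each. Any other triangle lies in one $G_i$, and deleting its edges leaves the other two parts in a common component. So the main triangle is determined by $G$ (compare \cite[Lemma~5.1]{JKO2014}), and hence so is the multiset of the types of $(G_1,v_1)$, $(G_2,v_2)$, $(G_3,v_3)$. Every multiset of three types occurs, and therefore
\[g_{k+1}\ge\binom{r_k+2}{3}\ge\frac{g_k^3}{6}.\]

A graph in $\Gamma_2$ has vertices of degree $2$ and of degree $4$. Thus $r_2\ge2$ and $g_3\ge\binom43=4$. Since $g_{k+1}/3\ge(g_k/3)^3$ and $(4/3)^3>2$, we obtain
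\[g_k/3\ge(4/3)^{3^{k-3}}>2^{3^{k-4}}\quad\text{for all }k\ge3.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bigmain}]
We take $c=1/81$. For $k\ge3$, consider the coronas of the graphs given by Proposition~\ref{prop:count}. They are excluded vertex-minors by \eqref{eq:inDelta} and Theorem~\ref{thm:minimal}. By Proposition~\ref{prop:corona}, none is locally equivalent to a graph isomorphic to another.

For $k=2$, two graphs suffice. One is the corona of a graph in $\Gamma_2$, in which every vertex lies in a two-element set of cut-rank at most $1$. The other is the delta composition $G\in\Delta_2$ of three copies of $K_3^+$ in which each $v_i$ is a leaf of its copy. Here $v_1$ has degree $3$ and is adjacent to no leaf, and $G$ has no cycle of length $4$. So for every $w\ne v_1$, the two rows defining $\rho_G(\{v_1,w\})$ are non-zero and distinct, and $\rho_G(\{v_1,w\})=2$. By Proposition~\ref{prop:invariant}, neither graph is locally equivalent to a graph isomorphic to the other.

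Finally, let $\mathcal O_k$ be an obstruction set. Its members have linear rank-width larger than $k$. Each excluded vertex-minor has a vertex-minor isomorphic to a member of $\mathcal O_k$. That vertex-minor cannot be proper, and so it is obtained by local complementations alone. Hence the graphs found above give distinct members of~$\mathcal O_k$.
\end{proof}

\section{Concluding remarks}\label{sec:final}

We have made no attempt to optimize $c$; the finer count of all of $\Delta_k$ in~\cite{JKO2014} gives a larger constant. The order $3^k$ of the exponent, on the other hand, cannot be improved with graphs of this kind. They are distance-hereditary, and up to local equivalence and isomorphism there are only $2^{O(3^k)}$ distance-hereditary excluded vertex-minors; see \cite{KK2018} and the survey~\cite{Oum2017}. We do not know whether other graphs contribute more.

\begin{QUE}
Do the graphs of linear rank-width at most $k$ have an obstruction set of size $2^{O(3^k)}$?
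\end{QUE}

\appendix
\section{Block graphs without canonical decompositions}\label{sec:appendix}

Nothing above depends on this appendix. A \emph{block graph} is a graph whose blocks are complete, and a vertex is \emph{simplicial} if its neighbors are pairwise adjacent. For locally equivalent graphs, the theorem below is \cite[Theorem 1.4]{JKO2014}, which extends a theorem of Bouchet on trees~\cite{Bouchet1988}. The version for cut-rank functions also follows from known results, since Haller, Moessner, and Claeys~\cite{HMC2026} showed that a distance-hereditary graph is locally equivalent to every graph with the same cut-rank function. All three papers use split decompositions; the following proof does not.

\begin{THM}
Let $G$ and $G'$ be block graphs on the same vertex set $V$, neither having a simplicial vertex of degree at least $2$. If they have the same cut-rank function $\rho$, then they are isomorphic.
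\end{THM}
\begin{proof}
The vertex sets of the components are the minimal non-empty sets of cut-rank $0$. So we may assume that both graphs are connected and that $\abs V\ge3$. In a connected block graph, two non-adjacent vertices share no block. Hence some cut-vertex separates them, and no other vertex is adjacent to both. It follows that the cut-vertices are exactly the non-simplicial vertices. In particular, in $G$ and in $G'$, every vertex is either a leaf or a cut-vertex.

We claim that in either graph, if $u$ is a cut-vertex, $w\ne u$, and $\rho(\{u,w\})\le1$, then $w$ is a leaf adjacent to $u$. Indeed, $u$ has two non-adjacent neighbors, and one of them is neither equal nor adjacent to $w$. So in the matrix defining $\rho(\{u,w\})$, the row of $u$ is non-zero and differs from the row of $w$. The row of $w$ must then be zero, which proves the claim.

Suppose that a cut-vertex $u$ of $G$ is a leaf of $G'$, with neighbor $w$ in $G'$. Then $\rho(\{u,w\})\le1$, and so $w$ is a leaf of $G$ by the claim. The graph $G'*w*u$ is just $G'$ with the names of $u$ and $w$ exchanged. Replacing $G'$ by it preserves $\rho$ and decreases the number of vertices that are leaves in only one of the two graphs. By repeating this step, with the roles of $G$ and $G'$ exchanged when necessary, we may assume that they have the same leaves. By the claim, each leaf has the same neighbor in both graphs.

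We show that now $G=G'$. If not, then by symmetry there are cut-vertices $x$ and $y$ adjacent in $G$ but not in $G'$. Some cut-vertex $v$ separates them in $G'$. Thus $V\setminus\{v\}$ has a partition $(X,Y)$ with $x\in X$, $y\in Y$, and $\rho(X),\rho(Y)\le1$. From now on we work in $G$. If $\rho(Z)\le 1$, then every vertex of $Z$ with a neighbor outside $Z$ is adjacent to every vertex outside $Z$ with a neighbor in $Z$.

As $v$ is also a cut-vertex of $G$, it has non-adjacent neighbors $a$ and $b$; say $a\in X$. Taking $Z=X$, we see that $a$ is adjacent to $y$. If $b\in X$, then $b$ is adjacent to $y$ too, so $a$ and $b$ have two common neighbors $v$ and $y$. If $b\in Y$, then taking $Z=Y$ shows that $b$ is adjacent to $a$. Both cases are impossible.
\end{proof}

\end{document}
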